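\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\phi\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cost}{cost}

\title[Property (T) and cost one]{A short proof that unimodular random graphs
with Property (T) have cost one}
\author{Claude}
\date{Autonomous unpublished manuscript}

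\begin{document}

\begin{abstract}
Grabowski, Jard\'on-S\'anchez and Mellick extended the Hutchcroft--Pete theorem
by proving that infinite unimodular random graphs with Property (T) have cost
one. We derive their result directly from the definition of Property (T), using
a random merging process and Bessel's inequality. The proof needs no
Connes--Weiss or Glasner--Weiss theorem, no weak limits and no cluster
frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GJM}, Grabowski, Jard\'on-S\'anchez and Mellick defined Property (T) for
unimodular random graphs (URGs). They carried over to this setting the theorem
of Hutchcroft and Pete \cite{HP} that infinite Kazhdan groups have cost one. The
purpose of this paper is to give a simpler proof of their main result,
\cite[Theorems 1.2 and 5.1]{GJM}.

Cost, which goes back to Levitt \cite{Lev} and Gaboriau \cite{Gab}, measures how
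many edges per vertex it takes to connect a space in an invariant way. It is
defined both for URGs and for probability measure preserving countable Borel
equivalence relations (pmp cbers), and we prove the theorem in both forms.

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro}
Every infinite URG with Property (T) has cost one. Every ergodic pmp cber with
infinite classes and Property (T) has an extension of cost one.
\end{theorem}

We know of two earlier approaches. Hutchcroft and Pete, who treat groups, build a
sequence of percolations by repeatedly thinning clusters and superposing
independent copies. Using the cluster frequencies of Lyons and Schramm
\cite{LS}, they show that these percolations stay weakly mixing until a cluster
of positive frequency appears. The Glasner--Weiss theorem \cite{GW} then forces
such a cluster to appear. The proof in \cite{GJM} first establishes a
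Connes--Weiss theorem for cbers, the stability of Property (T) under extensions
and factors, a uniform expansion bound, and a Glasner--Weiss theorem for URGs.
From these it obtains an ergodic balanced partition of least boundary, which it
then perturbs.

Our proof uses none of these results. It also needs no degree bound or finite
generation, and at no point do we have to show that a process is ergodic. Here
is a sketch for a graph of bounded degree.

Begin with the partition of the vertices into singletons. At each step, give
every block an independent uniform label in $[0,1]$, call the block \emph{open}
if its label is at most $\eps$, and merge adjacent open blocks. At each time, ask
whether a single block can be \emph{selected} in an invariant way.
\begin{enumerate}
\item If no block can be selected at time $n$, then the label of the root at
time $n$ is independent of the invariant events. Indeed, by Bessel's inequality
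the correlations of an invariant function with the labels of the blocks are
square summable. Unless they all vanish, we can select a block by maximising
them.
\item Two neighbours in different blocks are merged with probability at least
$\eps^2$ at every step, so the labels of the root yield almost invariant vectors.
By Property (T), these are not all orthogonal to the invariant functions. By
(1), a block can therefore be selected at some time.
\item At the first such time, the selected block must be new, so it consists of
vertices that were open at the previous step. By (1) again, its density is at
most $\eps$.
\end{enumerate}
A connected set of small density gives cost close to one, since every other
vertex can be attached using a single edge.

Several ideas here come from earlier work. The reduction to a sparse connected
set is from \cite{HP}, and so is the plan of flipping coins on clusters until the
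first time a cluster can be singled out. Merging randomly chosen clusters with
their neighbours to reduce the boundary is the perturbation used in
\cite[Section 5]{GJM}. Step (1) is a weak substitute for the ergodicity criteria
for clusterwise coin flips in \cite[Lemma 6.4]{LS}, \cite[Section 2.3]{HP} and the
appendix of \cite{GJM}. The conclusion of step (2) is close to Pichot's
non-approximability theorem \cite[Proposition 16]{Pic} and to the results on large
subrelations in \cite{IKT}. Our contribution is to run a monotone process on one
probability space, where a single application of Bessel's inequality both
connects the process to Property (T) and bounds the density.

Section \ref{sec:prelims} collects definitions and standard facts, and Section
\ref{sec:proof} contains the proof. The appendix gives the argument for countable
groups, where it takes less than a page.

\section{Preliminaries}\label{sec:prelims}

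Our definitions of cost and of Property (T) are those of \cite{GJM}.

\subsection{Cbers and cost}\label{sec:cbers}

By the Feldman--Moore theorem \cite{FM}, every pmp cber $(X,R,\mu)$ is the orbit
relation of a measure preserving Borel action of a countable group
$\Gamma=\{\gamma_1,\gamma_2,\dots\}$ on the standard probability space $(X,\mu)$.
We fix such an action, and write $[x]$ for the class of $x$. The saturation
$\Gamma A$ of a null set $A$ is null, and the \emph{Mass Transport Principle}
holds:
\[
\int_X\sum_{y\in[x]}m(x,y)\,d\mu(x)=\int_X\sum_{y\in[x]}m(y,x)\,d\mu(x)
\qquad\text{for all Borel } m\colon R\to[0,\infty].
\]

A \emph{graphing} of $R$ is a Borel graph $\cG\subseteq R$ in which almost every
class is connected. Its cost is $\frac12\int\deg_{\cG}\,d\mu$, and $\cost(R)$ is
the infimum of the costs of the graphings of $R$. If $\cG$ is formed by letting
each point $x$ send out at most $d(x)$ edges in a Borel way, then by mass
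transport its cost is at most $\int d(x)\,d\mu(x)$. If almost all classes are
infinite, then $\cost(R)\geq1$ \cite{Lev}.

An \emph{extension} of $(X,R,\mu)$ is a pmp cber $(Y,Q,\nu)$ with a measure
preserving Borel map $Y\to X$ that takes almost every $Q$-class bijectively onto
an $R$-class. A graphing of $R$ lifts to a graphing of $Q$ of equal cost, so
$\cost(Q)\leq\cost(R)$.

\subsection{Representations and Property (T)}

A \emph{measurable field of Hilbert spaces} $(\cH^x)_{x\in X}$ is specified by
countably many \emph{generating fields} $x\mapsto\zeta_j(x)\in\cH^x$ that span a
dense subspace of each $\cH^x$ and have measurable inner products
$\langle\zeta_j(x),\zeta_k(x)\rangle$. A \emph{field} is then a map
$x\mapsto\eta(x)\in\cH^x$ for which every $\langle\eta(x),\zeta_j(x)\rangle$ is
measurable; see \cite[Section IV.8]{Tak}. It is \emph{normalised} if
$\|\eta(x)\|=1$ almost everywhere.

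A \emph{representation} of $R$ consists of such Hilbert spaces together with
unitaries $\pi(y,x)\colon\cH^x\to\cH^y$, for $(y,x)\in R$, such that
$\pi(z,y)\pi(y,x)=\pi(z,x)$ and the functions
$\langle\pi(y,x)\zeta_j(x),\zeta_k(y)\rangle$ are measurable on $R$.

\begin{definition}\label{def:T}
An ergodic pmp cber has \emph{Property (T)} if each of its representations
satisfies the following. If there are normalised fields $\xi_n$ with
$\|\pi(y,x)\xi_n(x)-\xi_n(y)\|\to0$ for almost every $x$ and all $y\in[x]$, then
there is a normalised field $\eta$ with $\pi(y,x)\eta(x)=\eta(y)$ for almost every
$x$ and all $y\in[x]$.
\end{definition}

\subsection{Unimodular random graphs}

A URG is a random connected locally finite rooted graph $(G,o)$ obeying the Mass
Transport Principle \cite{AL}. A graphing $\cG$ of $(X,R,\mu)$ \emph{realises}
$(G,o)$ if the component $\cG_x$ of a $\mu$-random point $x$, rooted at $x$, has
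the law of $(G,o)$. A URG has \emph{Property (T)} if it is realised by a graphing
of an ergodic pmp cber with Property (T).

The \emph{cost} of $(G,o)$ is the infimum of $\frac12\EE[\deg_H(o)]$ over all
\emph{extended rewirings}, that is, unimodular couplings $(G,H,o)$ in which
$(H,o)$ is a URG on the vertex set of $G$. An almost surely infinite URG has
expected degree at least two \cite[Theorem 6.1]{AL}, so infinite URGs have cost at
least one.

\subsection{Extensions from random labellings}\label{sec:labellings}

Let $(X,R,\mu)$ be an ergodic pmp cber and $K$ a standard Borel space. Put
\[
Y=\{(x,u): x\in X,\ u\in K^{[x]}\}.
\]
The map $(x,u)\mapsto(x,(u(\gamma x))_{\gamma\in\Gamma})$ identifies $Y$ with a
Borel subset of $X\times K^\Gamma$. The group $\Gamma$ acts on $Y$ by moving the
root, $\gamma(x,u)=(\gamma x,u)$, and we let $Q$ be the orbit relation. We
identify the $Q$-class of $(x,u)$ with $[x]$. For a subset $E$ of $Y$ and a
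function $f$ on $Y$, write $E_x=\{u:(x,u)\in E\}$ and $f_x=f(x,\cdot)$.

A \emph{random labelling} is a family of probability measures $\PP_x$ on
$K^{[x]}$ such that $\PP_x$ depends only on $[x]$, and $x\mapsto\PP_x(E_x)$ is
Borel for every Borel $E\subseteq Y$. It defines a measure
\[
\nu(E)=\int_X\PP_x(E_x)\,d\mu(x).
\]
Since $\nu(\gamma^{-1}E)=\int\PP_{\gamma x}(E_{\gamma x})\,d\mu(x)=\nu(E)$, the
triple $(Y,Q,\nu)$ is an extension of $R$. We will use two operations on random
labellings.

\emph{Conditioning.} Let $F\subseteq Y$ be an invariant Borel set with
$\nu(F)>0$. Then $F_x$ depends only on $[x]$, so $\PP_x(F_x)=\nu(F)$ almost
everywhere, by ergodicity of $R$. Hence $\nu(\cdot\mid F)$ comes from the random
labelling $\PP_x(\cdot\mid F_x)$. (On the null set where $\PP_x(F_x)=0$, keep
$\PP_x$.)

\emph{Products.} Sampling countably many random labellings independently on each
class gives a random labelling with values in $K^\NN$. The resulting pmp cber is
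an extension of each of the individual ones.

\section{Cost one for cbers and URGs}\label{sec:proof}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $(X,R,\mu)$ be an ergodic pmp cber with infinite classes and Property (T).
Then $R$ has an extension of cost one. Consequently, every infinite URG with
Property (T) has cost one.
\end{theorem}

Fix such a relation $R$. On $X$, and likewise on $Y$, let $\cG_n$ be the graph
that joins each point $z$ to $\gamma_i z$ for all $i\leq\sqrt n$, omitting loops.
A set is \emph{$\cG_n$-connected} if it induces a connected subgraph of $\cG_n$.
We let the graphs grow with $n$ only to avoid any appeal to finite generation.
The theorem reduces to finding a sparse connected set.

\begin{theorem}\label{thm:sparse}
For every $\eps\in(0,1)$ there are an integer $n\geq1$, an extension $(Y,Q,\rho)$
given by a random labelling, and a Borel set $A\subseteq Y$ with
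$\rho(A)\leq\eps/\sqrt n$ that meets almost every class in a nonempty
$\cG_n$-connected set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n$, $\rho$ and $A$ from Theorem \ref{thm:sparse}. Let each $y\in A$ send an
edge to $\gamma_iy$ for every $i\leq\sqrt n$. Let each $y\notin A$ send one edge,
to the first of the points $\gamma_1y,\gamma_2y,\dots$ that lies in $A$. This is a
graphing of $Q$ of cost at most $\sqrt n\,\rho(A)+1\leq1+\eps$. The product of the
random labellings obtained for $\eps=\frac12,\frac13,\dots$ therefore gives an
extension of cost at most one, and hence exactly one.

Now let $(G,o)$ be an infinite URG with Property (T). It is realised by a graphing
$\cG$ of some $R$ as above, and also by the lift $\widetilde\cG$ of $\cG$ to a cost
one extension of $R$. Let $\cL$ be a graphing of this extension of cost at most
$1+\eps$. For a random point $y$, the triple $(\widetilde\cG_y,\cL_y,y)$ is
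unimodular by the Mass Transport Principle of the extension. It is thus an
extended rewiring of $(G,o)$, and $1\leq\cost(G,o)\leq1+\eps$ for every $\eps>0$.
\end{proof}

It remains to prove Theorem \ref{thm:sparse}. We define the merging process and
then follow the three steps from the introduction.

\subsection{The merging process}\label{sec:process}

Fix $\eps\in(0,1)$ and put $p_n=\eps/\sqrt n$. On an $R$-class $V$ we construct
random partitions of $V$ into \emph{$n$-blocks}, and random functions
$u_n\colon V\to[0,1]$, for $n=1,2,\dots$. At time $n$ we do the following.
\begin{itemize}
\item Define the $n$-blocks to be the connected components of the graph on $V$
formed by the edges activated before time $n$. In particular, the $1$-blocks are
the singletons.
\item Give the $n$-blocks fresh independent uniform labels in $[0,1]$, and let
$u_n(v)$ be the label of the $n$-block containing $v$.
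\item Call $v$ \emph{open at time $n$} if $u_n(v)\leq p_n$. Activate every edge of
$\cG_n$ whose two endpoints are open at time $n$.
\end{itemize}
Almost surely the following hold for all $n$.
\begin{itemize}
\item[(B1)] Distinct $n$-blocks have distinct labels.
\item[(B2)] Every $(n+1)$-block is $\cG_n$-connected.
\item[(B3)] Every $(n+1)$-block either consists of points open at time $n$, or is
an $n$-block containing no such point.
\end{itemize}
Here (B2) holds because the graphs $\cG_n$ increase. For (B3), note that an
$n$-block with label greater than $p_n$ meets no edge activated at time $n$.

Let $\PP_x$ be the law of $u=(u_n)_{n\geq1}$ on $V=[x]$. The construction uses no
root, so $\PP_x$ depends only on $[x]$. It is also Borel in $x$. Indeed, $u$ can be
sampled as a Borel function of $x$ and an array $(t_{n,i})$ of independent uniform
variables, by giving the $n$-block $B$ the label $t_{n,i}$ for the least $i$ with
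$\gamma_ix\in B$. Thus $(\PP_x)$ is a random labelling with $K=[0,1]^\NN$. From now
on, $(Y,Q,\nu)$ is the corresponding extension. The $n$-blocks of a class are
determined in a Borel way by $u_1,\dots,u_{n-1}$, and we regard them as subsets of
$Y$.

\begin{lemma}\label{lem:merge}
If $y\in[x]$, then $\PP_x[x\text{ and }y\text{ lie in different $n$-blocks}]\to0$
as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $y=\gamma_ix\neq x$ and $m\geq i^2$, so that $x$ and $y$ are adjacent in
$\cG_m$. Given that they lie in different $m$-blocks, they are both open at time
$m$ with probability $p_m^2=\eps^2/m$. In that case they share a block at all later
times. The probability in question is therefore at most
$\prod_{m=i^2}^{n-1}(1-\eps^2/m)$, which tends to zero.
\end{proof}

\subsection{Selections and invariant functions}

\begin{definition}
An \emph{$n$-selection} is a Borel set $A\subseteq Y$ with $\nu(A)>0$ whose
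intersection with almost every $Q$-class is either empty or a single $n$-block.
\end{definition}

A selection may depend on the labels at all times. There is no $1$-selection: if
$A$ were one, then mass transport would give
\[
\infty=\int_A|[y]|\,d\nu(y)=\int_Y|[y]\cap A|\,d\nu(y)\leq1.
\]

The next lemma is the heart of the proof, and will be used twice.

\begin{lemma}\label{lem:bessel}
Suppose there is no $n$-selection. Let $f\in L^2(Y,\nu)$ be $\Gamma$-invariant, and
let $\phi\colon[0,1]\to\CC$ be a bounded Borel function with $\int_0^1\phi=0$. Then
\[
\int f_x(u)\,\phi(u_n(x))\,d\PP_x(u)=0\qquad\text{for almost every }x\in X.
\]
\end{lemma}

\begin{proof}
After a change on a null set, $f$ is Borel and constant on every $Q$-class, so that
$f_x$ depends only on $[x]$. For $(x,u)\in Y$, let $\PP^n_{x,u}$ be the law of the
labelling $u'$ of $[x]$ obtained by keeping $u_1,\dots,u_{n-1}$ and running the
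process afresh from time $n$. It depends only on the $Q$-class of $(x,u)$, it is
Borel in $(x,u)$ by the sampling procedure above, and
\begin{equation}\label{eq:tower}
\int\PP^n_{x,u}\,d\PP_x(u)=\PP_x.
\end{equation}
By \eqref{eq:tower}, we have $f_x\in L^2(\PP^n_{x,u})$ for all $(x,u)$ in an
invariant conull Borel set. On that set define the Borel function
\[
h(x,u)=\int f_x(u')\,\phi(u'_n(x))\,d\PP^n_{x,u}(u').
\]

Fix a $Q$-class in this set. The function $f_x$ and the measure $\PP^n_{x,u}$ are
the same at all of its points. Under this measure the $n$-blocks $B$ are
deterministic, and their labels $u'_n(B)$ are independent and uniform. Hence $h$
takes a constant value $h(B)$ on each $n$-block $B$. Moreover, the random variables
$\phi(u_n'(B))$ are independent with mean zero, so they are pairwise orthogonal,
and each has norm $\|\phi\|_2$. Bessel's inequality gives
\[
\sum_B|h(B)|^2\leq\|\phi\|_2^2\int|f_x|^2\,d\PP^n_{x,u}<\infty .
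\]

So in each class on which $h$ is not identically zero, $|h|$ attains its maximum,
and does so on finitely many $n$-blocks. Of these, choose the one with the
smallest label $u_n(B)$; by (B1), it is unique in almost every class. The union $A$
of the chosen blocks is Borel, since its definition quantifies only over $\Gamma$.
As there is no $n$-selection, $A$ is null, and so is its saturation. Thus $h=0$
almost everywhere. Integrating $h(x,\cdot)$ against $\PP_x$ and using
\eqref{eq:tower} proves the lemma.
\end{proof}

\subsection{Existence of selections}

We now make our only use of Property (T).

\begin{proposition}\label{prop:exists}
There is an $n$-selection for some $n$.
\end{proposition}

\begin{proof}
Let $\xi_n(x)\in L^2(\PP_x)$ be the unit vector $u\mapsto e^{2\pi i u_n(x)}$. The
space $L^2(\PP_x)$ depends only on $[x]$, and so does its subspace
\[
\cH^x=\overline{\operatorname{span}}\,\{\xi_n(\gamma x):n\geq1,\ \gamma\in\Gamma\}.
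\]
The maps $x\mapsto\xi_n(\gamma x)$ have Borel inner products, and we take them as
generating fields. They are permuted by precomposition with elements of $\Gamma$,
so the identity maps $\pi(y,x)\colon\cH^x\to\cH^y$ are measurable and form a
representation of $R$. For $y\in[x]$, Lemma \ref{lem:merge} gives
\[
\|\xi_n(x)-\xi_n(y)\|^2\leq
4\,\PP_x[x\text{ and }y\text{ lie in different $n$-blocks}]\longrightarrow0.
\]
By Property (T), there is a normalised field $\eta$ with $\eta(\gamma x)=\eta(x)$
for almost every $x$ and all $\gamma\in\Gamma$.

There is a function $f\in L^2(Y,\nu)$ with $f_x=\eta(x)$ for almost every $x$. To
see this, apply the Gram--Schmidt process pointwise to the generating fields. This
gives fields $e_j$ whose nonzero values at $x$ form an orthonormal basis of
$\cH^x$, and for which $(x,u)\mapsto e_j(x)(u)$ is Borel. Let $f$ be the sum in
$L^2(Y,\nu)$ of the orthogonal series
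$\sum_j\langle\eta(x),e_j(x)\rangle\,e_j(x)(u)$. Since $\eta$ is invariant, so is
$f$.

Suppose that there is no $n$-selection for any $n$. Lemma \ref{lem:bessel} with
$\phi(t)=e^{-2\pi it}$ shows that $\langle\eta(x),\xi_n(x)\rangle=0$ for all $n$
and almost every $x$. Hence, for almost every $x$,
\[
\langle\eta(x),\xi_n(\gamma x)\rangle=\langle\eta(\gamma x),\xi_n(\gamma x)\rangle=0
\qquad\text{for all }n\geq 1\text{ and }\gamma\in\Gamma.
\]
The unit vector $\eta(x)\in\cH^x$ is then orthogonal to $\cH^x$, which is absurd.
\end{proof}

\subsection{The first selection is sparse}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Selections exist at some time, by Proposition \ref{prop:exists}, but not at time
$1$. So for some $n\geq1$ there is an $(n+1)$-selection $A$ and no $n$-selection.
Let $F=\Gamma A$ and $\rho=\nu(\cdot\mid F)$. By Section \ref{sec:labellings},
$(Y,Q,\rho)$ is an extension given by a random labelling. By (B2), $A$ meets
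$\rho$-almost every class in a nonempty $\cG_n$-connected set.

Let $O=\{(x,u):u_n(x)\leq p_n\}$ be the set of points open at time $n$. By (B3),
the intersection of $A\setminus O$ with almost every class is empty or a single
$n$-block. As there is no $n$-selection, $A\setminus O$ is null. Now apply Lemma
\ref{lem:bessel} with $f=\one_F$ and $\phi=\one_{[0,p_n]}-p_n$, and integrate over
$x$. This gives $\nu(F\cap O)=p_n\,\nu(F)$, and therefore
\[
\rho(A)\leq\rho(O)=p_n=\eps/\sqrt n.\qedhere
\]
\end{proof}

\begin{remark}
If $(G,o)$ has degrees at most $D$, then the rewirings can be taken to be subgraphs
of $G$, as in \cite{HP} for Cayley graphs. In particular they obey the same degree
bound. Let $\cG$ be a graphing of $R$ realising $(G,o)$, and run the process with
$\cG_n=\cG$ and $p_n=\eps$ for all $n$. Lemma \ref{lem:merge} holds for neighbours,
with the bound $(1-\eps^2)^{n-1}$, and so for all pairs by a union bound along a
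path. The rest of Sections \ref{sec:process}--\ref{sec:first} is unchanged. It
yields a set $A$ with $\rho(A)\leq\eps$ that meets almost every class in a nonempty
$\cG$-connected set. Keep the edges of $\cG$ inside $A$, and let every other point
send an edge to its first $\cG$-neighbour that is closer to $A$. The result is a
connected spanning subgraph of expected degree at most $2+\eps D$.
\end{remark}

\section*{Appendix. The case of countable groups}

For comparison with \cite{HP} and the appendix of \cite{GJM}, we repeat the argument
for a countably infinite group $\Gamma$ with Property (T). No measurable fields are
needed here. The group has a finite symmetric generating set $S$
\cite[Theorem 1.3.1]{BHV}. Its cost is half the infimum of the expected degree of
the identity $o$, taken over invariant random connected graphs with vertex set
$\Gamma$ \cite[Proposition 29.5]{KM}.

Run the merging process on $V=\Gamma$, using at every time the Cayley graph with
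edges $\{v,vs\}$, $s\in S$, and the threshold $p_n=\eps$. The law $\PP$ of $u$ is
invariant under left translations. Here an \emph{$n$-selection} is a measurable
equivariant choice of one $n$-block, defined on an invariant event of positive
probability. There is no $1$-selection, because $\Gamma$ carries no translation
invariant probability measure.

Suppose there is no $n$-selection. Let $f\in L^2(\PP)$ be invariant, and let $\phi$
be bounded with mean zero on $[0,1]$. The numbers
\[
h(B)=\EE[f\,\phi(u_n(B))\mid u_1,\dots,u_{n-1}]
\]
are attached equivariantly to the $n$-blocks $B$, and are square summable by
Bessel's inequality. They vanish almost surely, since otherwise the block of least
label among those maximising $|h|$ would be an $n$-selection. Hence
\begin{equation}\tag{$*$}\label{eq:group}
\EE[f\,\phi(u_n(o))]=0.
\end{equation}

The unit vectors $\xi_n=e^{2\pi iu_n(o)}$ satisfy
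$\|s\xi_n-\xi_n\|^2\leq4(1-\eps^2)^{n-1}$ for $s\in S$. By Property (T), they cannot
all lie in the orthogonal complement of the invariant vectors of $L^2(\PP)$. So
\eqref{eq:group} fails at some time, and selections exist.

Choose $n\geq1$ such that there is an $(n+1)$-selection $A$, defined on an invariant
event $F$, but no $n$-selection. Almost surely on $F$, the block $A$ is not an
$n$-block, so by (B3) its points are open at time $n$. Taking $f=\one_F$ and
$\phi=\one_{[0,\eps]}-\eps$ in \eqref{eq:group} gives
\[
\PP[o\in A\mid F]\leq\PP[u_n(o)\leq\eps\mid F]=\eps .
\]
Condition on $F$ and keep the edges of the Cayley graph inside $A$. Join each
$v\notin A$ to $vs$, where $s$ is the first generator, in a fixed order, for which
$vs$ is closer to $A$. This invariant random graph is connected and has expected
degree at most $2+\eps|S|$. As $\eps$ is arbitrary, $\Gamma$ has cost one. \qed

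\end{document}
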